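\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cme}{{\cal M}_{(E)}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\hM}{\widehat M}
\newcommand{\hP}{\widehat P}
\newcommand{\hL}{\widehat L}
\newcommand{\hS}{\widehat S}
\newcommand{\hW}{\widehat W}
\newcommand{\hPsi}{\widehat\Psi}
\newcommand{\oM}{\overline M}

\begin{document}

\title{Infinite Products of Random Matrices:\\
Necessary and Sufficient Conditions for the Ergodic Theorem}
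\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Psi_n=M_1\cdots M_n$ be a product of independent, identically distributed complex matrices. Bruneau, Joye and Merkli computed the almost sure Ces\`aro limit of $\Psi_n$ for contractions which share a fixed vector and satisfy a spectral condition. We determine all the laws for which the Ces\`aro limit exists, and we compute it. No boundedness, moment, invertibility, positivity or irreducibility assumption is made. The limit exists if and only if $\Psi_n/n\to0$ almost surely and $\Psi_n$ is bounded in probability on an explicit invariant subspace. An equivalent condition is that the matrices have a block triangular form with four kinds of diagonal blocks. In particular, the limit exists whenever $\Psi_n=o(\sqrt n)$ almost surely, and the exponent $1/2$ is optimal.

We apply the result to random reduced dynamics operators, for which it gives the optimal hypotheses, and to affine stochastic recursions.
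\end{abstract}

\section{Introduction}

This paper is about the time averages of a product of independent, identically distributed (iid) random matrices. Motivated by random Markov chains and by repeated interaction quantum systems, Bruneau, Joye and Merkli \cite{BJM} considered random matrices $M$ on $\C^d$ such that
\begin{itemize}
\item[(1)] all values of $M$ are contractions for one norm on $\C^d$;
\item[(2)] all values of $M$ fix one unit vector $\psi_\cS$.
\end{itemize}
Let $\cme$ be the set of such matrices for which $1$ is a simple eigenvalue and the only one of modulus one. Their ergodic theorem \cite[Theorem 1.3]{BJM} says that if $\P(M\in\cme)>0$, then the Ces\`aro means of the products converge almost surely to the spectral projection of $\E[M]$ at $1$. We remove all three hypotheses and find the exact condition for convergence. The main results are Theorems \ref{main} and \ref{limit}. They contain Kolmogorov's strong law and its converse, as well as the mean ergodic theorem for a single matrix.

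\subsection{General results}

Let $M$ be an arbitrary random matrix on $\C^d$, let $M_1,M_2,\ldots$ be independent copies of it, and put
$$
\Psi_n=M_1\cdots M_n,\qquad S_N=\sum_{n=1}^N\Psi_n .
$$
For a matrix $X$, we write $P_{1,X}$ for its spectral projection at $1$, which is zero if $1$ is not an eigenvalue. A nonrandom subspace $V$ is \emph{invariant} if $MV\subset V$ almost surely (a.s.).

Consider the invariant subspaces $V$ such that the matrix induced by $M$ on $\C^d/V$ is a.s.\ constant and does not have the eigenvalue $1$. This class contains $\C^d$. It is stable under intersection, since $\C^d/(V\cap V')$ embeds in $\C^d/V\oplus\C^d/V'$. We denote its smallest element by $W$. For instance, $W=\C^d$ if $M$ is irreducible and not constant.

\begin{thm}[Ergodic theorem]\label{main}
For any random matrix $M$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $S_N/N$ converges almost surely.
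\item[\rm(b)] $\Psi_n/n\to0$ almost surely, and $(\Psi_nw)_n$ is bounded in probability for every $w\in W$.
\item[\rm(c)] In some nonrandom basis we have, almost surely,
\begin{equation}\label{normal}
M=\begin{pmatrix}A&C\\0&\hM\end{pmatrix},\qquad
\hM=\begin{pmatrix}K&*&*\\0&B&*\\0&0&D\end{pmatrix},
\end{equation}
where the diagonal blocks are square, any of them may be absent, and
\begin{itemize}
\item[\rm(c1)] $A_1\cdots A_n\to0$ and $A_1\cdots A_{n-1}C_n\to0$ almost surely;
\item[\rm(c2)] $\E\|\hM\|<\infty$, and the powers of $\E[\hM]$ are bounded;
\item[\rm(c3)] $K$ takes its values in a bounded semigroup, $\E\|B_1\cdots B_m\|<1$ for some $m$, and $D$ is a constant matrix without the eigenvalue $1$.
\end{itemize}
\end{itemize}
If these conditions fail, then $S_N/N$ diverges almost surely.
\end{thm}

\noindent{\it Remarks.} 1. If $M$ is constant, (b) reduces to the classical condition $M^n/n\to0$. For random $M$, neither half of (b) implies the other. Moreover, no condition on the norms $\|\Psi_n\|$ alone can be equivalent to (a); see Section \ref{sec:examples}.

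2. If $\E\log^+\|M\|<\infty$, then (c1) says that the top Lyapunov exponent of $A$ is negative. This follows from Lemma \ref{decay} and the Borel--Cantelli lemma.

3. The products $M_n\cdots M_1$ are covered by applying the theorem to $M^*$.

\medskip
The second result describes the limit. Let $U=\{v\in\C^d:\ \Psi_nv\to0\ \mbox{a.s.}\}$.

\begin{thm}[The limit]\label{limit}
Suppose that {\rm(c)} holds, and let $\hP=P_{1,\E[\hM]}$. Then, almost surely,
\begin{equation}\label{L1}
L:=\lim_{N\to\infty}\frac{S_N}{N}=\lim_{n\to\infty}\Psi_n\begin{pmatrix}0&0\\0&\hP\end{pmatrix}.
\end{equation}
The basis in {\rm(c)} can be chosen so that $A$ is the restriction of $M$ to $U$ and $K$ is a direct sum of irreducible blocks. In that basis $\hM\hP=\hP$ a.s., and
\begin{equation}\label{L2}
L=\begin{pmatrix}0&\sum_{k\ge1}A_1\cdots A_{k-1}C_k\,\hP\\[2pt] 0&\hP\end{pmatrix}.
\end{equation}
In particular, if $U=\{0\}$ and $S_N/N$ converges, then $M$ is integrable and $L=P_{1,\E[M]}$.
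\end{thm}

The proof also gives a simple sufficient condition, much weaker than (1).

\begin{cor}[Slowly growing products]\label{slow}
If $\|\Psi_n\|=o(\sqrt n)$ almost surely, then {\rm(a)}, {\rm(b)} and {\rm(c)} hold. The exponent $1/2$ cannot be increased.
\end{cor}

\subsection{Random reduced dynamics operators}

A random matrix satisfying (1) and (2) is called a random reduced dynamics operator in \cite{BJM}. There, one sets $\psi=P_{1,M}^*\psi_\cS$, $Q=1-|\psi_\cS\rangle\langle\psi|$ and $M_Q=QMQ$. The product $\Psi_n$ is then the sum of a rank one term $|\psi_\cS\rangle\langle\theta_n|$ and of $M_{Q_1}\cdots M_{Q_n}=Q_1\Psi_n$. The optimal hypotheses in this setting are as follows.

\begin{cor}\label{rrdo}
Assume {\rm(1)}, and let $P=P_{1,\E[M]}$.
\begin{itemize}
\item[\rm(i)] $S_N/N\to L=\lim_n\Psi_nP$ a.s., and $\E[L]=P$. The limit is nonrandom if and only if $MP=P$ a.s.
\item[\rm(ii)] Assume {\rm(2)} as well. Then $L$ is of the form $|\psi_\cS\rangle\langle\theta|$ if and only if $1$ is a simple eigenvalue of $\E[M]$. In that case $L=P$.
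\item[\rm(iii)] Assume {\rm(2)} as well. Then $M_{Q_1}\cdots M_{Q_n}$ tends to zero exponentially fast, a.s., if and only if some finite product of matrices in the support of $M$ belongs to $\cme$.
\end{itemize}
\end{cor}

\noindent{\it Remark.} 4. We have $\theta_n=M_n^*\cdots M_2^*\psi_1$ and $\langle\psi_\cS,\psi_1\rangle=1$. So if $1$ is a simple eigenvalue of $\E[M]$, the Ces\`aro limit of $\theta_n$ is $P^*\psi_\cS$, as in \cite[Theorem 1.2]{BJM}. The ergodic theorem for repeated interaction systems \cite[Theorem 1.5]{BJM} is deduced there from the convergence of $S_N/N$ to $|\psi_\cS\rangle\langle\theta|$, so it holds under the same weaker hypothesis.

\subsection{Affine recursions}

Let $(\beta_n,\xi_n)$ be iid copies of $(\beta,\xi)$, where $\beta$ is a square matrix and $\xi$ is a row vector, and let $Y_n=Y_{n-1}\beta_n+\xi_n$.

\begin{cor}\label{affine}
Suppose that no proper affine subspace is a.s.\ mapped into itself by $y\mapsto y\beta+\xi$. Then $\frac1N\sum_{n\le N}Y_n$ converges a.s.\ for every starting point if and only if $\beta$ and $\xi$ are integrable and, in some basis,
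$$
\beta=\begin{pmatrix}B&*\\0&D\end{pmatrix},
$$
where $\E\|B_1\cdots B_m\|<1$ for some $m$, and $D$ is a constant matrix with bounded powers and without the eigenvalue $1$. The limit is $\E[\xi](1-\E[\beta])^{-1}$.
\end{cor}

\noindent{\it Remark.} 5. In dimension one the condition reads: $\E|\xi|<\infty$, and either $\E|\beta|<1$ or $\beta$ is a constant of modulus one other than $1$. The case $\beta=0$ is Kolmogorov's theorem.

\subsection{Related works}

{\it Ergodic theorems.} Under (1), the existence of the Ces\`aro limit follows from the theorem of Beck and Schwartz \cite{BS}, even for stationary sequences. Since \cite{BJM}, the limit has been identified for quantum channels which are iid \cite{NP}, Markovian \cite{BJP}, or stationary and ergodic \cite{MS,ES}. Pathirana \cite{Pa} characterizes the loss of memory for stationary channels by a Lyapunov exponent. These works allow more general randomness than we do, but they rely on contractivity or positivity. Corollary \ref{rrdo} is close to them, and it is the easy case of our theorem. The new points here are the removal of (1) and the converse. We are not aware of an earlier characterization of (a).

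{\it Structure of random products.} Tightness and convergence in law of $\Psi_n$ were studied by Bougerol \cite{Bo} and Mukherjea \cite{Mu}. The pattern of the blocks $A,K,B$ (decaying, bounded, decaying) goes back to Bougerol's work on tight products. Tightness is neither necessary nor sufficient for (a), and we do not use these results. The blocks that we call neutral generate irreducible semigroups of constant spectral radius, for which see \cite{PV}. The series in \eqref{L2} is a perpetuity; see \cite{GM,Er} for convergence criteria. The heavy tails found by Kesten \cite{K73} explain why $B$ has to contract in the mean, and not just almost surely.

{\it Methods.} Lemma \ref{decay} is a submultiplicative variant of Kesten's theorem on stationary sums \cite{K75}. The use of irreducibility to join two products with little loss of norm is standard, see \cite{Fe}. Proposition \ref{moments} is in the spirit of Hoffmann-J\o rgensen's inequalities \cite{HJ}. Proposition \ref{split} combines a stopping argument of Burkholder \cite{Bu} with a change of basis analogous to the use of harmonic maps in diffusive lower bounds \cite{LP}.

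\subsection{Organization of this paper}

In Section \ref{sec:decay} we show that if $\Psi_n=O(n)$, then each irreducible block either decays exponentially or is bounded above and below. Section \ref{sec:bounds} turns almost sure bounds into moment bounds, and shows that growth slower than $\sqrt n$ forces the bounded blocks to decouple. The theorems and corollaries are proven in Section \ref{sec:proofs}. Section \ref{sec:examples} contains examples.

\section{Decay estimates}\label{sec:decay}

\subsection{The probabilistic setting}

We work on the product space of the sequence $(M_n)_{n\in\Z}$, with its ergodic shift $T$, and we set $\cF_n=\sigma(M_k:k\le n)$. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and
$$
\Psi_{k,n}=M_{k+1}\cdots M_n,\qquad \Psi_{n,n}=\Psi_0=1,\qquad \Psi_n^\#=\max_{0\le j\le n}\|\Psi_j\| .
$$
For a block $X$ of $M$ we write likewise $X_{k,n}=X_{k+1}\cdots X_n$ and $X_n^\#=\max_{0\le j\le n}\|X_{0,j}\|$. Let $\Gamma$ be the semigroup generated by $1$ and the support of the law of $M$. Each neighbourhood of an element of $\Gamma$ has positive probability for some $\Psi_j$.

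We say that $M$ \emph{decays} if $\sup_n\e^{\alpha n}\|\Psi_n\|<\infty$ a.s.\ for some constant $\alpha>0$. An irreducible random matrix is \emph{damped} if $\Psi_n\to0$ in probability. It is \emph{neutral} if
$$
0<\inf_{g\in\Gamma}\|g\|\le\sup_{g\in\Gamma}\|g\|<\infty .
$$
The \emph{factors} of $M$ are the irreducible diagonal blocks given by a maximal chain of invariant subspaces. We call $M$ \emph{tame} if each factor is damped or neutral. We call it \emph{reduced} if it is tame and its restriction to every minimal nonzero invariant subspace is neutral.

Since $M_1^*\cdots M_n^*$ has the law of $\Psi_n^*$, the adjoint of a tame $M$ is tame. It is reduced if and only if every irreducible quotient of $M$ is neutral.

We use the following consequence of the Jordan form. If $X$ is a matrix with $X^n/n\to0$, then
\begin{equation}\label{jordan}
X^n=\sum_\zeta\zeta^nP_\zeta+O(\rho^n)
\end{equation}
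for some $\rho<1$, where $\zeta$ runs over the eigenvalues of modulus one and the $P_\zeta$ are their spectral projections. In particular the powers of $X$ are bounded, their Ces\`aro means converge to $P_{1,X}$, and $\ker(1-X)$ and ${\rm ran}(1-X)$ are complementary.

\subsection{A decay criterion}

\begin{lem}\label{decay}
Let $a\ge0$, and suppose that $\sup_{n\ge1}n^{-a}\|\Psi_n\|<\infty$ a.s. If $M$ does not decay, there is a $c>0$ such that
$$
\P(\|\Psi_n\|\ge cn^{-a})\ge1/2\qquad\mbox{for all }n\ge1 .
$$
In particular, $M$ decays if $\Psi_n\to0$ a.s.
\end{lem}

\begin{proof}
Choose $\kappa$ such that $G=\{\|\Psi_j\|\le\kappa(1+j)^a\ \forall j\ge0\}$ has probability at least $3/4$, and let $c=(2\kappa4^a)^{-1}$. Suppose that the stated bound fails at $n=m$. By independence, the event
$$
G'=\{\|\Psi_m\|<cm^{-a}\}\cap T^{-m}G
$$
has probability at least $3/8$. Let $t_1$ be the first $t\ge0$ with $T^t\omega\in G'$, and let $t_{i+1}$ be the first such $t\ge t_i+m$. Given $n$, let $r$ be the number of $i$ with $t_i+m\le n$. Every visit to $G'$ during $[0,n-m]$ lies in one of the intervals $[t_i,t_i+m)$, $i\le r$. Birkhoff's theorem therefore gives $rm\ge n/4$ for large $n$.

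Cut $[t_1,n]$ into these $r$ intervals and the $r$ gaps which follow them, of lengths $l_i\ge0$. Each gap starts at a visit to $G$, and $\sum_i(1+l_i)\le n$. By the arithmetic-geometric mean inequality, $\prod_i(1+l_i)\le(n/r)^r\le(4m)^r$. Hence
$$
\|\Psi_n\|\le\|\Psi_{t_1}\|\prod_{i\le r}cm^{-a}\kappa(1+l_i)^a\le\|\Psi_{t_1}\|\,2^{-r}\le\|\Psi_{t_1}\|\,2^{-n/(4m)},
$$
and $M$ decays. The last assertion follows by taking $a=0$.
\end{proof}

\subsection{Irreducible blocks}

\begin{prop}\label{tame}
Suppose that $\sup_{n\ge1}\|\Psi_n\|/n<\infty$ a.s. Then each factor of $M$ decays or is neutral, so that $M$ is tame. If all factors are damped, then $M$ decays.
\end{prop}

\begin{proof}
The hypothesis passes to invariant subspaces and to quotients. In Steps 1--3 we assume that $M$ is irreducible and does not decay, and we show that it is neutral.

{\it Step 1.} By Burnside's theorem, there is an $\ell\ge1$ such that the products of at most $\ell$ elements of the support, including the empty product, span all $d\times d$ matrices. The continuous function $\sum_{j=0}^{\ell}\E\min(1,\|a\Psi_jb\|)$ is then strictly positive on pairs of matrices $a,b$ of norm one. By compactness there is a $c_0\in(0,1]$ such that, for all $a$ and $b$,
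$$
\sum_{j=0}^\ell\P\big(\|a\Psi_jb\|\ge c_0\|a\|\,\|b\|\big)\ge c_0 .
$$
Fix $k\ge1$ and $t>0$, and put $\pi=\P(\Psi_k^\#\ge t)$ and $c_1=c_0/(\ell+1)$. In the $j$-th term, take for $b$ a matrix of largest norm among $\Psi_{j,j+i}$, $0\le i\le k$. It is independent of $\Psi_j$, and its law does not depend on $j$. We obtain
$$
\P\Big(\max_{i\le k+\ell}\|a\Psi_i\|\ge c_1t\|a\|\Big)\ge c_1\pi .
$$
We apply this $m$ times, restarting whenever the threshold is reached. With $s=m(k+\ell)$ and $q=(c_1\pi)^m$, the strong Markov property gives
\begin{equation}\label{climb}
\P\Big(\max_{i\le s}\|a\Psi_i\|\ge(c_1t)^m\|a\|\Big)\ge q\qquad\mbox{for all }a .
\end{equation}

{\it Step 2.} Suppose that $\pi>0$, and let $J=\lceil8/q\rceil$ and $n=(J+1)s\le10s/q$. Let $\delta>0$ satisfy $\P(\|\Psi_j\|\ge\delta)\ge1/2$ for $1\le j\le n$. We claim that
\begin{equation}\label{trials}
\P\big(\Psi_n^\#\ge\delta(c_1t)^m\big)\ge1/6 .
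\end{equation}
Call $i\in\{1,\ldots,J\}$ a trial if $\|\Psi_{is}\|\ge\delta$. The expected number of trials is at least $J/2$, so with probability at least $1/3$ there are at least $J/4$ of them. By \eqref{climb}, given $\cF_{is}$, a trial reaches the level $\delta(c_1t)^m$ by time $(i+1)s$ with probability at least $q$. The probability that there are at least $J/4$ trials and that all of them fail is thus at most $(1-q)^{J/4}\le\e^{-2}<1/6$. This proves \eqref{trials}.

{\it Step 3.} By Lemma \ref{decay} with $a=1$ we may take $\delta=c/n$. So, with probability at least $1/6$,
$$
\frac{\Psi_n^\#}{n}\ge\frac{c\,(c_1^3t\pi^2)^m}{100\,m^2(k+\ell)^2}.
$$
Here $m$ is arbitrary, while $\sup_n\Psi_n^\#/n<\infty$ a.s. Hence $c_1^3t\pi^2\le1$. As this holds for all $k$ and $t$, we have $\sup_n\|\Psi_n\|<\infty$ a.s.

We can now use Lemma \ref{decay} with $a=0$. It provides a constant $\delta$ with $\P(\|\Psi_j\|\ge\delta)\ge1/2$ for all $j\ge1$. If $t<\sup_\Gamma\|g\|$, then $\pi>0$ for some $k$, and \eqref{trials} with $m=1$ gives $\P(\sup_n\|\Psi_n\|\ge\delta c_1t)\ge1/6$. This fails for large $t$, so $\kappa:=\sup_\Gamma\|g\|<\infty$. If some $g\in\Gamma$ had norm less than $\delta/\kappa^2$, then a.s.\ some $\Psi_{i,j}$ would too, and $\|\Psi_n\|<\delta$ for all large $n$. This contradicts the choice of $\delta$. So $M$ is neutral.

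{\it Step 4.} Damped factors are not neutral, so they decay. For the last assertion it suffices, by induction, to show that $M$ decays if it decays on an invariant subspace $V$ and on $\C^d/V$. If $\Pi$ is the orthogonal projection onto $V$, then
$$
\|\Psi_{2n}\|\le\|\Psi_n\Pi\|\,\|\Psi_{n,2n}\|+\|\Psi_n\|\,\|(1-\Pi)\Psi_{n,2n}\| .
$$
In each term, one factor is exponentially small in probability and the other is $O(n)$ in probability. Hence $n\|\Psi_{2n}\|\to0$ in probability, and Lemma \ref{decay} with $a=1$ applies.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}

\subsection{A lower bound}

A reduced product may be unbounded, so $\Psi_nv$ can be small through cancellation. The next result says that, uniformly in $v$, this does not happen too often. It is the main tool of the paper.

\begin{prop}\label{lower}
If $M$ is reduced, there is a $c\in(0,1]$ such that, for all $N\ge1$ and all matrices $b$ with $d$ rows,
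\begin{equation}\label{low}
\sum_{n=0}^{N-1}\P\big(\|\Psi_nb\|\ge c\|b\|\big)\ge cN .
\end{equation}
\end{prop}

\begin{proof}
It suffices to consider unit vectors $b$. Let $\cA$ be the algebra spanned by $\Gamma$ and let $\cR$ be its radical, so that $\cR^d=0$. By the Wedderburn--Malcev theorem \cite{Pi}, $\cA=\cS\oplus\cR$ for a subalgebra $\cS\cong\cA/\cR$. This subalgebra is a direct sum of full matrix algebras $\cS_i$, with units $e_i$, one for each isomorphism class of factors. The $\cS_i$-component of $g\in\cA$ is given by the action of $g$ on the corresponding factor.

Fix a sequence $p_l\in(0,1/2]$. Let $\nu_l$ be independent of the matrices, with $\P(\nu_l=n)=p_l(1-p_l)^n$ for $n\ge0$. Call a sequence of random vectors $u_l$ \emph{negligible} if $g_lu_l\to0$ in probability, where $g_l$ is a copy of $\Psi_{\nu_l}$ independent of $u_l$. Sums of negligible sequences are negligible. We need two further properties of a negligible sequence $(u_l)$.

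{\it (N1) If $g_l$ is as above, then $(g_lu_l)$ is negligible.} The product $g_l'g_l$ of two independent copies has the law of $\Psi_{\nu_l+\nu_l'}$. We have $\P(\nu_l+\nu_l'=n)=(n+1)p_l\,\P(\nu_l=n)$ and $\E[(\nu_l+\nu_l'+1)p_l]\le2$. So, for every $R>0$,
$$
\P(\|g_l'g_lu_l\|>\eps)\le R\,\P(\|g_lu_l\|>\eps)+2/R .
$$

{\it (N2) If $h_l\in\cA$ are random and bounded in probability, then $(h_lu_l)$ is negligible.} By expanding $h_l$ in a basis of $\cA$, we may assume that $h_l=h$ is a fixed matrix. Choose independent random matrices $\gamma_1,\ldots,\gamma_m$, each distributed as some $\Psi_j$, which form a basis of $\cA$ on an event $E$ of positive probability. Take them independent of $(g_l,u_l)$. Since $\P(\nu_l+j=n)\le2^j\P(\nu_l=n)$, we have $g_l\gamma_iu_l\to0$ in probability for each $i$. On $E$, the matrix $h$ is a linear combination of the $\gamma_i$, so $1_E\,g_lhu_l\to0$ in probability. As $E$ is independent of $(g_l,u_l)$, the claim follows.

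We now show, by downward induction on $k$, that a negligible sequence with values in $\cR^k\C^d$ tends to zero in probability. This is trivial for $k=d$. Assume it for $k+1$, and let $(u_l)$ be negligible with values in $\cR^k\C^d$. Write $g_l=s_l+r_l$ with $s_l\in\cS$ and $r_l\in\cR$. Since $M$ is tame, $(s_l)$ is bounded in probability. By (N1) and (N2), $r_lu_l=g_lu_l-s_lu_l$ is negligible. It takes values in $\cR^{k+1}\C^d$, so it tends to zero in probability. Therefore
$$
s_lu_l\to0\quad\mbox{in probability.}
$$
By (N2), the same holds with $h'hu_l$ in place of $u_l$, for any fixed $h,h'\in\cA$.

If $s\in\cS_i$ and $s\cS_iu=0$, then $s=0$ or $e_iu=0$, because $\cS_i$ is simple. By compactness, $\sum_{h'}\|sh'u\|\ge{\rm const}\,\|s\|\,\|e_iu\|$, where $h'$ runs over a basis of $\cS_i$. If $i$ is a neutral class, then $\|e_is_l\|$ is bounded below. Taking $s=e_is_l$ and $u=hu_l$, we find that
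$$
e_ihu_l\to0\quad\mbox{in probability, for all neutral $i$ and all $h\in\cA$.}
$$
The linear maps $e_ih$ have no common kernel. Indeed, if $u\ne0$, then $\cA u$ contains a minimal invariant subspace. This subspace is neutral, and the corresponding $e_i$ acts on it as the identity. Hence $u_l\to0$ in probability, which completes the induction.

In particular, no sequence of unit vectors is negligible, whatever the $p_l$. So there is a $c_0\in(0,1]$ such that $\P(\|\Psi_\nu b\|\ge c_0)\ge c_0$ for all unit vectors $b$ and all geometric times $\nu$ of parameter $p\le1/2$. Let $\Lambda=\log(2/c_0)$. If $N\ge2\Lambda$, take $p=\Lambda/N$. Then $\P(\nu\ge N)\le c_0/2$ and $\P(\nu=n)\le p$, so that
$$
\sum_{n<N}\P(\|\Psi_nb\|\ge c_0)\ge c_0N/(2\Lambda).
$$
If $N<2\Lambda$, the term $n=0$ alone gives this inequality.
\end{proof}

Applied to the adjoint, the proposition gives a maximal inequality.

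\begin{lem}\label{maximal}
If $M^*$ is reduced, there is a $c>0$ such that, for all $n\ge1$ and $t>0$,
$$
\P(\Psi_n^\#>t)\le\frac1{cn}\sum_{j<2n}\P(\|\Psi_j\|>ct),\qquad
\E\Psi_n^\#\le\frac1{c^2n}\sum_{j<2n}\E\|\Psi_j\| .
$$
\end{lem}

\begin{proof}
By \eqref{low} for $M^*$, we have $\sum_{j<n}\P(\|a\Psi_j\|\ge c\|a\|)\ge cn$ for all $a$. Use this with $a=\Psi_\tau$, where $\tau$ is the first time at which $\|\Psi_\tau\|>t$. Given $\tau\le n$, the expected number of $j<2n$ with $\|\Psi_j\|>ct$ is at least $cn$. This is the first inequality, and the second follows by integration in $t$.
\end{proof}

\subsection{Moments}

\begin{prop}\label{moments}
Let $M$ be reduced and $p>0$. If $\|\Psi_n\|^p=o(n)$ a.s., then $\E[(\Psi_k^\#)^p]$ is finite and is $o(k)$ as $k\to\infty$.
\end{prop}

\begin{proof}
Let $c$ be as in \eqref{low}, and fix $\eps>0$. For $k$ large, the event
$$
\Omega_k=\{\|\Psi_n\|^p>\eps(n+k)\ \mbox{for some }n\ge0\}
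$$
has probability at most $c^2/2$. For $i\ge0$, let $b_i$ be a matrix of largest norm among $\Psi_{i,i+j}$, $0\le j\le k$, and let $x_i=c^p\|b_i\|^p/(2\eps)$. Fix $R<\infty$ and put
$$
E_i=\{2k\le x_i\le R,\ i<x_i\},\qquad E_i'=E_i\cap\{\|\Psi_ib_i\|\ge c\|b_i\|\}.
$$
On $E_i'$ there is a $j\le k$ with $\|\Psi_{i+j}\|^p\ge2\eps x_i>\eps(i+2k)$. Hence $E_i'\subset\Omega_k$.

Let $J$ and $J'$ count the events $E_i$ and $E_i'$ which occur. The $b_i$ are identically distributed, so
$$
\E J=\E\big[\lceil x_0\rceil\,;\ 2k\le x_0\le R\big]<\infty .
$$
Since $b_i$ is independent of $\Psi_i$, the bound \eqref{low} with $N=\lceil x_0\rceil$ gives $\E J'\ge c\,\E J$. Moreover $E_i$ and $E_{i'}$ are independent if $|i-i'|\ge k$, so $\E[J^2]\le(\E J)^2+2k\,\E J$. By the Cauchy--Schwarz inequality,
$$
c^2(\E J)^2\le(\E J')^2\le\P(\Omega_k)\,\E[J^2]\le\frac{c^2}2\big((\E J)^2+2k\,\E J\big).
$$
Thus $\E J\le2k$. Letting $R\to\infty$ we get $\E x_0\le4k$, that is, $\E[(\Psi_k^\#)^p]\le8c^{-p}\eps k$.
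\end{proof}

\begin{lem}\label{mean}
If $\Psi_n\to0$ a.s.\ and $\E\Psi_n^\#=o(n)$, then $\E\|\Psi_j\|<1$ for some $j$.
\end{lem}

\begin{proof}
Choose $m$ such that $G=\{\|\Psi_j\|\le1/2\ \forall j\ge m\}$ has probability at least $1/2$. Fix $t>0$. If $\{t<\|\Psi_j\|\le2t\}\cap T^{-j}G$ occurs, then $\|\Psi_i\|\le t$ for all $i\ge j+m$. So at most $m$ of these events occur, and by independence
$$
\frac12\sum_{j\le n}\P(t<\|\Psi_j\|\le2t)\le m\,\P(\Psi_n^\#>t).
$$
Integration in $t$ gives $\sum_{j\le n}\E\|\Psi_j\|\le4m\,\E\Psi_n^\#=o(n)$.
\end{proof}

\subsection{Splitting of neutral blocks}

\begin{prop}\label{split}
Suppose that $M$ and $M^*$ are reduced and that $\E\Psi_n^\#=o(\sqrt n)$. Then $M$ is a direct sum of neutral irreducible blocks. In particular, $\Gamma$ is bounded.
\end{prop}

\begin{proof}
If $M$ is irreducible, it is neutral. Otherwise, write
$$
M=\begin{pmatrix}M'&F\\0&H\end{pmatrix}
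$$
with $H$ irreducible. Then $H$ is neutral, since $M^*$ is reduced. We find a basis in which $F=0$. The result then follows by induction, because a direct summand inherits the hypotheses.

The linear map $X\mapsto\E[HXH^*]$ has bounded powers. The Ces\`aro limit $\Sigma$ of $\E[H_{0,n}H_{0,n}^*]$ therefore exists and satisfies $\E[H\Sigma H^*]=\Sigma$. It is nonnegative, and it is nonzero because $H$ is neutral. Its kernel is invariant under $H^*$, so $\Sigma>0$. Replacing $H$ by $\Sigma^{-1/2}H\Sigma^{1/2}$, we may assume that $\E[HH^*]=1$.

Next consider the linear map $\cT X=\E[MXH^*]$ on rectangular matrices. We have $\cT^nX=\E[\Psi_nXH_{0,n}^*]=o(n)$. So the Ces\`aro means of $\cT^n\binom01$ converge to a fixed point of $\cT$, which has the form $\binom X1$. This means that $\E[(M'X+F)H^*]=X$. Conjugating $M$ by $\big(\begin{smallmatrix}1&X\\0&1\end{smallmatrix}\big)$ replaces $F$ by $M'X+F-XH$. We may therefore assume that
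\begin{equation}\label{harm}
\E[HH^*]=1,\qquad\E[FH^*]=0 .
\end{equation}

The upper right block $Z_k$ of $\Psi_k$ satisfies $Z_0=0$ and $Z_k=Z_{k-1}H_k+\eta_k$, where $\eta_k=M'_{0,k-1}F_k$. Write $|\cdot|$ for the Hilbert--Schmidt norm. Then $|Z_k|^2=|Z_{k-1}|^2+m_k+|\eta_k|^2$, with
$$
m_k=|Z_{k-1}H_k|^2-|Z_{k-1}|^2+2\,{\rm Re}\,{\rm Tr}(\eta_kH_k^*Z_{k-1}^*).
$$
Fix $n$. Let $\tau$ be the first $k$ with $|Z_k|>\sqrt n$, and put $\sigma=\min(\tau-1,n)$ and $z=\max_{k\le n}|Z_k|$. The variable $m_k1_{\{\tau\ge k\}}$ is integrable, and it has mean zero by \eqref{harm}. Summing over $k\le\sigma$ gives
$$
\E\sum_{k\le\sigma}|\eta_k|^2=\E|Z_\sigma|^2+\E[m_\tau\,;\ \tau\le n].
$$
We have $|Z_\sigma|^2\le\sqrt n\,z$. On $\{\tau\le n\}$ we have $|Z_{\tau-1}|\le\min(\sqrt n,z)$ and $|\eta_\tau|\le{\rm const}\cdot z$, because $H$ is bounded. Hence $|m_\tau|\le{\rm const}\,\sqrt n\,z$ on this event. Finally $\P(\tau\le n)\le\E z/\sqrt n$. Altogether,
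$$
\E\sum_{k\le n}\min(1,|\eta_k|^2)\le\E\sum_{k\le\sigma}|\eta_k|^2+n\,\P(\tau\le n)\le{\rm const}\,\sqrt n\,\E z=o(n).
$$
On the other hand, $\binom{\eta_k}0=\Psi_{k-1}\binom{F_k}0$, and $F_k$ is independent of $\Psi_{k-1}$. By \eqref{low}, for every $\delta>0$,
$$
\sum_{k\le n}\P(|\eta_k|\ge c\delta)\ge cn\,\P(\|F\|\ge\delta).
$$
The two bounds force $F=0$ a.s.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{limit}}\label{sec:proofs}

Since $S_N=M_1(1+S_{N-1}\circ T)$, the event that $S_N/N$ converges contains its preimage under $T$. By ergodicity it has probability $0$ or $1$. This is the last assertion of Theorem \ref{main}.

We denote by $\hPsi_n$ and $\hS_N$ the products and sums formed from the block $\hM$ in \eqref{normal}. When $\hM$ is integrable, we set $\oM=\E[\hM]$ and $\Delta_n=\hPsi_{n-1}(\hM_n-\oM)$. The $\Delta_n$ are martingale differences, and
\begin{equation}\label{mart}
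\sum_{n=1}^N\Delta_n=\hS_N(1-\oM)+(\hPsi_N-1)\oM .
\end{equation}
The upper right block of $\Psi_n$ is
\begin{equation}\label{Z}
Z_n=A_{0,n-1}C_n+Z_{n-1}\hM_n=\sum_{k=1}^nA_{0,k-1}C_k\,\hPsi_{k,n}.
\end{equation}
We also use the random matrix $A'=\big(\begin{smallmatrix}A&C\\0&0\end{smallmatrix}\big)$. The nonzero blocks of $A'_{0,n}$ are $A_{0,n}$ and $A_{0,n-1}C_n$, so (c1) says that $A'_{0,n}\to0$ a.s.

\subsection{Sufficiency of the normal form}\label{ssec:suff}

We assume (c), and we prove (a), (b) and \eqref{L1}.

{\it Step 1: the block $\hM$.} Let $W_0$ be the span of the coordinates of $K$ and $B$, and let $\kappa\ge1$ bound the products of $K$. The triangular form gives
$$
\|\hPsi_n|_{W_0}\|\le\Theta_n:=\kappa+\kappa\sum_{k=-\infty}^n(1+\|\hM_k\|)\,\|B_{k,n}\| .
$$
By submultiplicativity, $\E\|B_{0,j}\|$ decays geometrically. So $(\Theta_n)$ is stationary, ergodic, adapted and integrable. As $D$ is constant, $\hM_n-\oM$ has its range in $W_0$. Therefore
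$$
\|\Delta_n\|\le\Xi_n:=\Theta_{n-1}\|\hM_n-\oM\|,
$$
and $(\Xi_n)$ is again stationary, ergodic and integrable. In particular $\Delta_n=o(n)$ a.s. We claim that for each $\zeta$ of modulus one,
\begin{equation}\label{slln}
\frac1N\sum_{n=1}^N\zeta^{-n}\Delta_n\to0\quad\mbox{a.s.}
\end{equation}
Let $\Delta_n'=\Delta_n1_{\{\Xi_n\le R\}}-\E[\Delta_n1_{\{\Xi_n\le R\}}|\cF_{n-1}]$. These are bounded martingale differences, so \eqref{slln} holds for them. The remainder satisfies
$$
\|\Delta_n-\Delta_n'\|\le\Xi_n1_{\{\Xi_n>R\}}+\E[\Xi_n1_{\{\Xi_n>R\}}|\cF_{n-1}].
$$
By Birkhoff's theorem, the averages of the right side tend to $2\E[\Xi_0;\Xi_0>R]$. Letting $R\to\infty$ proves \eqref{slln}.

Now insert \eqref{jordan} for $\oM$ in the identity $\hPsi_n=\oM^n+\sum_{k\le n}\Delta_k\oM^{n-k}$. Using \eqref{slln} and $\Delta_k=o(k)$, we get $\hPsi_n=o(n)$ a.s. Then \eqref{mart} and \eqref{slln} give $\hS_N(1-\oM)=o(N)$, and hence $\hS_N(1-\hP)=o(N)$.

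Since $D$ does not have the eigenvalue $1$, the range of $\hP$ lies in $W_0$. Thus $\hPsi_n\hP$ is a martingale bounded in $L^1$, and it converges a.s.\ to some $\hL$. We conclude that $\hS_N/N\to\hL$ a.s.

{\it Step 2: the blocks $A$ and $C$.} By Lemma \ref{decay}, $A'$ decays. So $A_{0,k}$ and $A_{0,k-1}C_k$ are a.s.\ $O(\e^{-\alpha k})$ for some $\alpha>0$. By Step 1, the stationary sequence
$$
G_k=\sup_{N\ge k}\frac1{N-k+1}\Big\|\sum_{n=k}^N\hPsi_{k,n}\Big\|+\sup_{n\ge k}\|\hPsi_{k,n}\hP\|
$$
is a.s.\ finite. It satisfies $G_k\le1+\|\hP\|+\|\hM_{k+1}\|G_{k+1}$. So if $f_k=\log(1+G_k)$, the increments $f_k-f_{k+1}$ have an integrable positive part. By Birkhoff's theorem, $(f_0-f_k)/k$ converges a.s.\ in $[-\infty,\infty)$. The limit is zero, since $f_k/k\to0$ in probability. Hence $G_k=\e^{o(k)}$ a.s.

Note also that $\|\hPsi_{k,n}\|\le2nG_k$ for $1\le k\le n$. We can therefore pass to the limit term by term in \eqref{Z}. This gives $Z_n/n\to0$ and
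\begin{equation}\label{Zlim}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NZ_n=\lim_{n\to\infty}Z_n\hP=\sum_{k\ge1}A_{0,k-1}C_k\,(\hL\circ T^k).
\end{equation}
We have proven (a), \eqref{L1} and $\Psi_n/n\to0$.

Finally, $W$ lies in the span of the coordinates of $A$, $K$ and $B$. The sums $\sum_{k\le n}\e^{-\alpha k}\|\hPsi_{k,n}|_{W_0}\|$ have bounded expectation. By \eqref{Z}, $Z_n|_{W_0}$ is bounded in probability, and so is $\Psi_n|_W$. This proves (b).

\subsection{Necessity of the normal form}\label{ssec:nec}

We assume that (a) holds, or that (b) holds, or that $\|\Psi_n\|=o(\sqrt n)$ a.s. We prove (c). In all three cases $\Psi_n/n\to0$ a.s., so $M$ is tame by Proposition \ref{tame}.

{\it Step 1: conditions {\rm(c1)} and {\rm(c2)}.} Let $U_0$ be the largest invariant subspace all of whose factors are damped. Let $A$ be the restriction of $M$ to $U_0$, and let $\hM$ be the induced matrix on $\C^d/U_0$. Then $A$ decays by Proposition \ref{tame}, and $\hM$ is reduced by the maximality of $U_0$. By \eqref{low} for $\hM$, no vector outside $U_0$ belongs to $U$. Hence $U_0=U$. Proposition \ref{moments} with $p=1$ gives
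\begin{equation}\label{on}
\E\hPsi_n^\#=o(n).
\end{equation}
So $\hM$ is integrable and $\oM^n=\E[\hPsi_n]=o(n)$. This proves (c2).

Integrability gives $\hM_n=o(n)$ a.s., so \eqref{Z} shows that $A_{0,n-1}C_n=O(n^2)$ a.s. Thus $A'_{0,n}=O(n^2)$ a.s. Also $\|A'_{0,n}\|\le\|A_{0,n-1}\|\,\|A'_n\|$, so $n^2A'_{0,n}\to0$ in probability. By Lemma \ref{decay} with $a=2$, $A'$ decays. This proves (c1).

{\it Step 2: the blocks $B$ and $D$.} Let $\hW$ be the subspace defined for $\hM$ as $W$ was for $M$. It is contained in the image of $W$ in $\C^d/U$. Let $D$ be the matrix induced on the quotient by $\hW$. It is constant and does not have the eigenvalue $1$.

Let $V$ be the smallest invariant subspace of $\hW$ such that all factors of $\hW/V$ are damped. It exists because this property is stable under intersection. Let $B$ be the matrix induced on $\hW/V$, and let $K=\hM|_V$. By Proposition \ref{tame}, $B$ decays. By \eqref{on} and Lemma \ref{mean}, $\E\|B_{0,m}\|<1$ for some $m$.

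The matrix $K$ is reduced because $\hM$ is, and $K^*$ is reduced by the minimality of $V$. By Proposition \ref{split}, it only remains to show that
\begin{equation}\label{goal}
\E K_n^\#=o(\sqrt n).
\end{equation}
If $\|\Psi_n\|=o(\sqrt n)$ a.s., this follows from Proposition \ref{moments} with $p=2$. If (b) holds, then $(K_{0,n})_n$ is bounded in probability. The first inequality of Lemma \ref{maximal} then gives $\sup_n\|K_{0,n}\|<\infty$ a.s., and we conclude in the same way. From now on we assume (a).

{\it Step 3: the reduced limit is nonrandom.} Let $\hL=\lim\hS_N/N$. It is a function of $M_1,M_2,\ldots$, and
$$
\hL=\hPsi_n\,(\hL\circ T^n)\quad\mbox{for all }n .
$$
Replace $M_{n+1},M_{n+2},\ldots$ by independent copies. The resulting change in $\hL$ tends to zero in probability as $n\to\infty$, because $\hL$ is a limit in probability of functions of finitely many $M_k$. This change has the law of $\hPsi_n(L'-L'')$, where $L'$ and $L''$ are independent copies of $\hL$, independent of $\hPsi_n$. By \eqref{low}, $L'=L''$ a.s. So $\hL$ is constant, and $\hM\hL=\hL$ a.s.

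Consider now
$$
\widetilde M=\begin{pmatrix}\hM&\hM-\hL\\0&1\end{pmatrix},\qquad
\widetilde M_1\cdots\widetilde M_n=\begin{pmatrix}\hPsi_n&\hS_n-n\hL\\0&1\end{pmatrix}.
$$
These products are $o(n)$ a.s. The matrix $\widetilde M$ is tame. A minimal invariant subspace of $\widetilde M$ either lies in the first block, or embeds in the quotient, where the action is trivial. So $\widetilde M$ is reduced, and Proposition \ref{moments} gives
\begin{equation}\label{SL}
\E\max_{n\le N}\|\hS_n-n\hL\|=o(N).
\end{equation}
In particular $\hL=\lim\frac1N\sum_{n\le N}\oM^n$, so that
\begin{equation}\label{LP}
\hL=\hP,\qquad\hM\hP=\hP\quad\mbox{a.s.}
\end{equation}

{\it Step 4: proof of \eqref{goal}.} Since $\hP(1-\oM)=0$, we deduce from \eqref{mart}, \eqref{on} and \eqref{SL} that $\E\max_{n\le N}\|\sum_{k\le n}\Delta_k\|=o(N)$. Davis' inequality \cite{Da} states that
$$
\E\Big(\sum_{k\le N}d_k^2\Big)^{1/2}\le{\rm const}\ \E\max_{n\le N}\Big|\sum_{k\le n}d_k\Big|
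$$
for real martingale differences $d_k$, with an absolute constant. We apply it to the real and imaginary parts of the entries of $\Delta_k$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{three}
\sum_{k\le N}\E\|\Delta_k\|\le\sqrt N\ \E\Big(\sum_{k\le N}\|\Delta_k\|^2\Big)^{1/2}=o(N^{3/2}).
\end{equation}

Let $W_*$ be the space of vectors $v$ with $\sum_{k<N}\E\|\hPsi_kv\|=o(N^{3/2})$. It has three properties.
\begin{itemize}
\item It contains the smallest subspace $W_1$ which a.s.\ contains the range of $\hM-\oM$. Indeed, the seminorms $a\mapsto\E\|a(\hM-\oM)\|$ and $a\mapsto\|a|_{W_1}\|$ have the same kernel, so they are equivalent. Take $a=\hPsi_{k-1}$ and use \eqref{three}.
\item It is mapped into itself by $\oM$, since $\E\|\hPsi_k\oM v\|\le\E\|\hPsi_{k+1}v\|$ by Jensen's inequality.
\item It contains $\ker(1-\oM)$, since $\hPsi_k\hP=\hP$ by \eqref{LP}.
\end{itemize}
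By the first two properties, $W_*$ is invariant, and $\hM$ acts on the quotient by $W_*$ as the constant matrix $\oM$. By the third, $1-\oM$ is surjective on this quotient, because $\ker(1-\oM)$ and ${\rm ran}(1-\oM)$ span the whole space. So $1$ is not an eigenvalue there. It follows that $V\subset\hW\subset W_*$, and hence
$$
\sum_{k<2n}\E\|K_{0,k}\|=o(n^{3/2}).
$$
The second inequality of Lemma \ref{maximal} now gives \eqref{goal}.

This completes the proof of Theorem \ref{main}. In the basis just constructed, $A=M|_U$, and $K$ is a direct sum of irreducible blocks by Proposition \ref{split}. Formula \eqref{L2} follows from \eqref{Zlim} and \eqref{LP}. This proves Theorem \ref{limit}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{slow}]
Condition (c) was proven in Section \ref{ssec:nec}. Optimality is shown in Section \ref{ssec:tri}.
\end{proof}

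\begin{proof}[Proof of Corollary \ref{rrdo}]
(i) Condition (c) holds with $M=K$, so \eqref{L1} gives $L=\lim\Psi_nP$. This martingale is bounded, whence $\E[L]=P$ and $\E[L|\cF_1]=M_1P$. If $L$ is constant, then $MP=P$. The converse is clear.

(ii) If $1$ is a simple eigenvalue of $\E[M]$, the range of $P$ is $\C\psi_\cS$. Then $MP=P$ and $L=P$. Conversely, if the range of $L$ lies in $\C\psi_\cS$, so does that of $P=\E[L]$.

(iii) The projection $Q_1$ has kernel $\C\psi_\cS$. So $Q_1\Psi_n$ tends to zero exponentially fast if and only if the matrix $M'$ induced on $\C^d/\C\psi_\cS$ decays. An element of $\Gamma$ lies in $\cme$ if and only if it induces a matrix of spectral radius less than one. Such an element exists if $M'$ decays. Conversely, if one exists, then a.s.\ the norms $\|M'_{i,j}\|$ take arbitrarily small values. Since all products are uniformly bounded, $M'_{0,n}\to0$ a.s., and $M'$ decays by Lemma \ref{decay}.
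\end{proof}

\begin{proof}[Proof of Corollary \ref{affine}]
Let $M=\big(\begin{smallmatrix}1&\xi\\0&\beta\end{smallmatrix}\big)$, so that $(1,Y_n)=(1,Y_0)\Psi_n$. Convergence for every starting point is then equivalent to (a). Let $e$ be the first basis vector. If a nonzero invariant subspace $V$ did not contain $e$, then $\{y:(1,y)V=0\}$ would be a nonempty, proper, invariant affine subspace. So $\C e$ is the only minimal invariant subspace.

Suppose that (a) holds, and use the basis of Theorem \ref{limit}. Since $Me=e$, we have $U=\{0\}$, and the block $K$ is present. As $K$ is a direct sum of irreducible blocks, it is the restriction of $M$ to $\C e$. This gives the stated form of $\beta$.

Conversely, that form gives (c) with $K=1$. The powers of $\E[M]$ are bounded because its diagonal blocks $1$, $\E[B]$, $D$ have bounded powers and no common eigenvalue of modulus one. By \eqref{L1}, the limit is $P_{1,\E[M]}=e\,(1,y)$, where $y=y\,\E[\beta]+\E[\xi]$.
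\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Triangular matrices}\label{ssec:tri}

Let $\xi$ and $\eps$ be independent fair signs, and let $X=\big(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\big)$. The random matrices $X$, $-X$ and $\eps X$ give the same norms $\|\Psi_n\|$. These are comparable to $1+|\xi_1+\cdots+\xi_n|$, so they are $O(\sqrt{n\log\log n})$ a.s., but not bounded in probability.

For $M=X$ and $M=\eps X$ we have $W=\C^2$, and $S_N/N$ diverges a.s. This shows that the exponent in Corollary \ref{slow} is optimal. For $M=-X$, the subspace $W$ is the first coordinate axis. Then (b) holds, and $S_N/N\to0$ a.s.

Next let $M=\big(\begin{smallmatrix}1&\xi\\0&0\end{smallmatrix}\big)$ with $\E|\xi|=\infty$. Then $\Psi_n=M_n$ is bounded in probability, but $\Psi_n/n\not\to0$. So both conditions in (b) are needed.

\subsection{Stochastic matrices}

Let $M$ be a uniform random permutation matrix, with $d\ge2$. No product belongs to $\cme$, so the theorems of \cite{BJM} do not apply. But $\E[M]$ has rank one, and Corollary \ref{rrdo} gives $S_N/N\to\E[M]$.

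Now take three states, of which the first two are absorbing. Let $M$ send the third state to one of the other two, chosen at random. Then $\Psi_n=M_1$ for all $n$, and the limit is random.

\subsection{Dependent matrices}

Theorem \ref{main} also applies to matrices $M(x_n)$ driven by a Markov chain on a finite set. Write $x_n=f_n(x_{n-1})$ with iid random maps $f_n$, and let $E_{xy}$ be the matrix units. The iid matrices $\sum_xE_{x,f_n(x)}\otimes M(f_n(x))$ have products whose $(x,y)$ block is $1_{\{x_n=y\}}M(x_1)\cdots M(x_n)$, for the chain started at $x$. The theorem decides when the Ces\`aro means of all these blocks converge.

It does not extend to all stationary ergodic sequences. Take a stationary renewal process on $\Z$ whose intervals have finite mean and infinite variance. Let $\xi_n$ be the length of the interval containing $n$, and let $M_n=\big(\begin{smallmatrix}1&\xi_n\\0&0\end{smallmatrix}\big)$. Then $\Psi_n=M_n$ is bounded in probability and is $o(n)$ a.s., so (b) holds. But $\E\xi_0=\infty$, and $S_N/N$ diverges by Birkhoff's theorem.

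\end{document}
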